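\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Islands bound the radiation entropy of Liouville black holes if and only if the potential is positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the island formula bounds the entropy of Hawking radiation from the eternal two dimensional Liouville black hole, with or without one-loop backreaction. For a negative dilaton potential, we prove that no extremal island exists after an explicit time $t_+$. The island may have any number of components in any position, and the matter may be any unitary conformal field theory. Extremal islands do exist slightly earlier, so $t_+$ is optimal up to $\log 2/(2\pi T)$ in the semiclassical limit. For a positive potential, we prove that a late time island exists, without assuming that the matter entropy factorizes. Both late time results extend to general dilaton potentials. In the branch without islands, a pulse of positive energy makes the black hole traversable, so the usual premise of the information paradox fails as well.
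\end{abstract}

\maketitle

\section{Introduction}

Our understanding of the black hole information paradox \cite{Hawking} has been changed by the discovery that part of the gravitating region can contribute to the entropy of Hawking radiation \cite{Penington,AEMM,AMMZ,AMM}. The entropy is computed from
\begin{equation}\label{formula}
S_R=\min\,\underset{I}{\rm ext}\left[\frac{A[\partial I]}{4G_N}+S_{\rm bulk}[{\rm Rad}\cup I]\right],
\end{equation}
where Rad is the radiation region and the island $I$ is spacelike separated from it. The empty island is always a candidate. This rule is supported by replica wormholes \cite{PSSY,AHMST}, and it yields the Page curve \cite{Page} in many spacetimes.

The Liouville black hole \cite{Mann,Cruz}, with dilaton potential $4\lambda^2e^{\beta\phi}$, was put forward as an exception by Li, Wang and Wang \cite{LWW}. They took $\lambda^2<0$, $\beta>0$ and found no acceptable island. Tian \cite{Tian} confirmed their calculation and found an island for the opposite signs. General conditions for islands near static horizons were given in \cite{HSZZ,Tian,YuGe}. The calculations of \cite{LWW,Tian} neglect the backreaction, take the island to be one symmetric interval, and replace the entropy of two intervals by the sum of their entropies. They leave open whether an asymmetric island, several islands, or the neglected mutual information could rescue the black hole of \cite{LWW}. Direct calculation cannot settle this, because the entropy of several intervals is unknown in a general conformal field theory (CFT).

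In this note we settle the question. Let $N$ be the central charge, $T=\kappa/2\pi$ the temperature, and $b\ge0$ the tortoise coordinate at which the radiation region begins. Let $m\simeq N\beta/12$ be the coupling defined in Eq.~(\ref{m}), and set
\begin{equation}\label{times}
t_+=b+\frac1\kappa\log\left(3+\sqrt{\frac2m}\right),\qquad
t_-=b+\frac1\kappa\log\frac{1-3m}{\sqrt{2m}} .
\end{equation}
We obtain three results, each valid with or without backreaction.
\begin{enumerate}
\item For $\lambda^2<0$ and $t\ge t_+$, there is no nonempty extremal island of any kind.
\item For $\lambda^2<0$, $m<1/3$ and $0\le t\le t_-$, there is a nonempty extremal island. Since $\kappa(t_+-t_-)\to\log2$ as $m\to0$, the first result is nearly optimal.
\item For $\lambda^2>0$ and $|m|\le1/5$, an extremal island with bounded entropy exists at all late times.
\end{enumerate}
The properties of the CFT that we use are listed in Sec.~\ref{sec:noisland}. The main tool is an inequality, Eq.~(\ref{rule}), obeyed by every extremal island. Strong subadditivity was used in \cite{Penington,HJS} to constrain the variation of an island at one point of its boundary, and it was combined with spacetime symmetry in \cite{CH}. We build on both ideas by moving all endpoints together along a conformal flow. The unknown multi-interval entropy then drops out.

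\section{Liouville black holes with backreaction}\label{sec:bh}

We study the action
\begin{equation}
\frac1{2\pi}\int d^2x\sqrt{-g}\,\big(\phi R+V(\phi)\big)+I_{\rm CFT},\qquad V(\phi)=4\lambda^2e^{\beta\phi},
\end{equation}
keeping $V$ general when possible. Write $ds^2=-e^{2\rho}dx^+dx^-$ and
\begin{equation}
k=\frac N6,\qquad \Omega=2\phi+k\rho .
\end{equation}
The conformal anomaly adds the Polyakov term $-\frac{k}{2\pi}\int dx^+dx^-\,\partial_+\rho\,\partial_-\rho$, and the semiclassical equations are
\begin{gather}
\partial_+\partial_-\rho=-\tfrac18V'e^{2\rho},\qquad
\partial_+\partial_-\Omega=-\tfrac12Ve^{2\rho},\label{eom}\\
\partial_\pm^2\Omega-2\partial_\pm\rho\,\partial_\pm\Omega+k(\partial_\pm\rho)^2=-2\pi\mathcal T_\pm .\label{constraint}
\end{gather}
Here $\mathcal T_\pm$ is the stress tensor normal ordered in $x^\pm$.

For an eternal black hole in the Hartle--Hawking state, $x^\pm$ are Kruskal coordinates, $\mathcal T_\pm=0$, and the fields are smooth functions of $s=-x^+x^-$. The second equation in (\ref{eom}) becomes $(s\Omega')'=\frac12Ve^{2\rho}$, so
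\begin{equation}\label{sign}
\Omega'(s)=\frac12\int_0^1du\;\big(Ve^{2\rho}\big)\big|_{us}.
\end{equation}
Thus $\Omega'(0)$ has the sign of $V$ at the horizon. If $V$ has a fixed sign, then $\Omega'$ has that sign everywhere, including the interior.

One-loop Liouville models are known to be solvable \cite{Mann,Cruz}. In our conventions the solution is as follows. Let $\nu=N\beta/24$, with $0<|\nu|<1$, and put
\begin{equation}\label{ansatz}
\rho=\rho_h-\frac{\log Z}{2-\nu},\qquad
\Omega=\Omega_h-\alpha\log Z,\qquad
\alpha=\frac{4}{\beta(2-\nu)} .
\end{equation}
Then $e^{2\rho+\beta\phi}=e^{2\rho_h+\beta\phi_h}Z^{-2}$. We fix the scale of the coordinates by $2\lambda^2e^{2\rho_h+\beta\phi_h}=-\alpha$, which requires $\lambda^2\beta<0$. Equations (\ref{eom}) and (\ref{constraint}) reduce to
\begin{equation}\label{Z}
\partial_+\partial_-\log Z=-\frac1{Z^2},\qquad
\partial_\pm^2Z=\frac{2\pi}{\alpha}\,\mathcal T_\pm Z .
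\end{equation}
The eternal black hole is $Z=1+s$, with horizon at $s=0$ and curvature singularity at $s=-1$.

In the probe approximation of \cite{LWW,Tian}, one uses instead the classical solution $e^{-2\rho}\propto e^{-\beta\phi}\propto1+s$. This gives the same form of $\Omega$ with $\alpha=2/\beta+N/12$. Both treatments are therefore described by
\begin{equation}\label{m}
\Omega(s)=\Omega_h-\alpha\log(1+s),\qquad
m\equiv\frac k\alpha=
\begin{cases}\nu(2-\nu)&\text{with backreaction},\\ 2\nu/(1+\nu)&\text{for a probe CFT}.\end{cases}
\end{equation}
For $\lambda^2<0$ we have $\alpha>0$ and $0<m<1$. For $\lambda^2>0$ we have $\alpha<0$ and $m<0$. The semiclassical regime is $|m|\ll1$.

With backreaction, the thermal radiation deforms the geometry at large $s$. This will not matter, because only the geometry between the two radiation regions enters the calculation.

\section{Entropy of radiation without islands}\label{sec:noisland}

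In the right exterior let $x^\pm=\pm e^{\kappa(\sigma\pm t)}$. The radiation is collected at $\sigma\ge b$ and in the mirror image of this region. The two boundary points have coordinates $(x^+,x^-)$ given by
\begin{equation}
A=(L,-\epsilon),\qquad A'=(-\epsilon,L),\qquad
L=e^{\kappa(b+t)},\qquad \epsilon=e^{\kappa(b-t)} .
\end{equation}
We write $s_A=\epsilon L=e^{2\kappa b}$ and $\ell=L+\epsilon$. The complement of the radiation region is the interval $C=[A',A]$. Since the state is pure, we can work with subsets of $C$.

Let $S_0$ be the vacuum entropy in the flat metric $-dx^+dx^-$, with the cutoff-dependent constant at each endpoint subtracted. It is defined on finite unions of spacelike separated intervals and depends only on their endpoints. In the curved metric, each endpoint contributes an additional $k\rho$. We use three standard properties of a unitary CFT \cite{CH,CC}.
\begin{itemize}
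\item[(a)] For one interval, $S_0=k\log|\Delta x^+\Delta x^-|$.
\item[(b)] If an increasing M\"obius map $g$ acts on both $x^+$ and $x^-$, and is regular on an interval containing the region $U$, then
\begin{equation}\label{cov}
S_0(gU)=S_0(U)+\frac k2\sum_{P\in\partial U}\log\big[g'(x_P^+)\,g'(x_P^-)\big].
\end{equation}
\item[(c)] $S_0$ obeys strong subadditivity, subadditivity and the Araki--Lieb inequality.
\end{itemize}
The first result needs nothing more. For the two existence results we also assume that the CFT is parity invariant and that the two-interval entropy is continuously differentiable. For the third result we assume clustering, meaning that the mutual information of two intervals tends to zero at large separation.

Without an island, property (a) gives
\begin{equation}\label{hawking}
S=2k\log\ell+2k\rho_A=\frac N3\log\big(2e^{\kappa b}\cosh\kappa t\big)+\frac N3\rho_A ,
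\end{equation}
where $\rho_A=\rho(s_A)$. This grows as $N\kappa t/3$ and eventually exceeds twice the black hole entropy.

\section{Island formula in Liouville black holes}

An island is a finite union of disjoint intervals, spacelike separated from one another and from the radiation region. Its endpoints lie in the open set
\begin{equation}
\mathcal D=\{-\epsilon<x^\pm<L,\quad x^+x^-<1\},
\end{equation}
on which $-1<s<s_A$. Each endpoint carries the area term $2\phi$ and the Weyl term $k\rho$, so the generalized entropy is
\begin{equation}\label{sgen}
S_{\rm gen}(I)=\sum_{P\in\partial I}\Omega(P)+S_0(C\setminus I)+2k\rho_A .
\end{equation}
The island is extremal if $S_{\rm gen}$ is stationary with respect to all its endpoints. We impose no symmetry and no stability condition.

\subsection{A constraint from conformal flows}

Let $f$ be a real polynomial of degree at most two. The flow $dx^\pm/du=f(x^\pm)$ consists of M\"obius maps $g_u$. Suppose first that $f(-\epsilon)>0>f(L)$.

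For small $u>0$, the flow moves $A$ and $A'$ in spacelike directions into the causal diamond of $C$. The points $A'$, $g_uA'$, the endpoints of $g_uI$, $g_uA$ and $A$ then lie in this order on one spacelike curve in the flat plane. On that curve $g_uI\subset g_uC\subset C$. The regions $C\setminus g_uI$ and $g_uC$ have union $C$ and intersection $g_uC\setminus g_uI$. Strong subadditivity and Eq.~(\ref{cov}) give
\begin{align}
S_0(C\setminus g_uI)-S_0(C)&\ge S_0(g_uC\setminus g_uI)-S_0(g_uC)\nonumber\\
&=S_0(C\setminus I)-S_0(C)+\frac k2\sum_{P\in\partial I}\log\big[g_u'(x^+_P)\,g_u'(x^-_P)\big].\label{ssa}
\end{align}
The Jacobians at $A$ and $A'$ have cancelled. Adding the change of $\Omega$ and expanding in $u$, we find
\begin{equation}\label{increase}
S_{\rm gen}(g_uI)-S_{\rm gen}(I)\ge u\sum_{P\in\partial I}Q_f(P)+O(u^2),
\end{equation}
where
\begin{equation}\label{Q}
Q_f=-\Omega'(s)\big[x^-f(x^+)+x^+f(x^-)\big]+\frac k2\big[f'(x^+)+f'(x^-)\big].
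\end{equation}

For an extremal island the left side of (\ref{increase}) is $o(u)$. Hence \emph{every extremal island satisfies}
\begin{equation}\label{rule}
\sum_{P\in\partial I}Q_f(P)\le0\qquad\text{whenever}\qquad f(-\epsilon)\ge0\ge f(L).
\end{equation}
The non-strict cases follow by adding $\zeta(L-\epsilon-2x)$ to $f$ and letting $\zeta\to0^+$.

If $f(-\epsilon)=f(L)=0$, the flow fixes $A$ and $A'$, and (\ref{ssa}) is an equality. In that case, for any island,
\begin{equation}\label{ward}
\frac{d}{du}S_{\rm gen}(g_uI)\Big|_{u=0}=\sum_{P\in\partial I}Q_f(P).
\end{equation}

The function $Q_f$ depends on one point only, and on the CFT only through $N$. A single inward flow with $Q_f>0$ on $\mathcal D$ therefore excludes all islands at once.

\subsection{No island at late times for a negative potential}

Suppose that $a(s)\equiv-\Omega'(s)$ is positive for $-1<s\le s_A$, and that $\epsilon<1$. Let $a_-$ be its infimum on that range and $a_+$ its maximum on $[-\epsilon^2,s_A]$. Put $\theta=\sqrt{\epsilon/L}=e^{-\kappa t}$, and assume
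\begin{equation}\label{cond}
L\ge2+8\epsilon,\qquad a_-L^2\ge2k,\qquad 2a_+\epsilon^2\le k(1-2\theta).
\end{equation}
We show that $Q_f>0$ throughout $\mathcal D$ for
\begin{equation}\label{flow}
f(x)=(x+2\epsilon)(L-x),
\end{equation}
which has $f(-\epsilon)>0=f(L)$.

Introduce $X=x^++\epsilon$ and $Y=x^-+\epsilon$, both in $(0,\ell)$, and let $\Sigma=X+Y$. Then $Q_f=aB+k(L-\Sigma)$, where
\begin{align}
B&=(XY-\epsilon^2)(2\ell-\Sigma)+\epsilon(X-Y)^2\label{B1}\\
&=XY(2L-2\epsilon-\Sigma)+\epsilon(\Sigma^2+\epsilon\Sigma-2\epsilon\ell).\nonumber
\end{align}
Since $x^+x^-<1$, the smaller of $x^\pm$ is less than $1$, so $\Sigma<L+1+2\epsilon$. The first condition in (\ref{cond}) then gives $2L-2\epsilon-\Sigma>L/2$, and
\begin{equation}\label{B2}
B>\tfrac12L\,XY+\epsilon(\Sigma^2+\epsilon\Sigma-2\epsilon\ell).
\end{equation}
There are three cases.

\emph{Case 1: $\Delta\equiv\Sigma-L\ge0$.} From $(\ell-X)(\ell-Y)>0$ we get $XY>\ell(\Delta-\epsilon)$. As $XY>0$, this implies $XY>L(\Delta-\epsilon)$. Moreover,
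\begin{equation*}
\Sigma^2+\epsilon\Sigma-2\epsilon\ell\ge(L-2\epsilon)(L+\epsilon)>\tfrac12L^2 .
\end{equation*}
Equation (\ref{B2}) gives $B>L^2\Delta/2$. Therefore $Q_f>(a_-L^2/2-k)\Delta\ge0$.

\emph{Case 2: $\Sigma<L$ and $B\ge0$.} Here $Q_f\ge k(L-\Sigma)>0$.

\emph{Case 3: $\Sigma<L$ and $B<0$.} By (\ref{B1}), $XY<\epsilon^2$, so at least one of $x^\pm$ is negative. Both exceed $-\epsilon$, hence $s>-\epsilon^2$ and $a\le a_+$. By (\ref{B2}), $\Sigma^2<2\epsilon\ell$ and $B>-2\epsilon^2\ell$. Using $\epsilon\le\theta^2\ell$, we obtain
\begin{equation*}
Q_f>k\big(L-\sqrt{2\epsilon\ell}\big)-2a_+\epsilon^2\ell
\ge\ell\big[k(1-\theta^2-\sqrt2\,\theta)-2a_+\epsilon^2\big].
\end{equation*}
The first condition in (\ref{cond}) gives $\theta^2<1/8$, so $\theta^2+\sqrt2\,\theta\le2\theta$. The bracket is then nonnegative by the third condition.

Thus $Q_f>0$ on $\mathcal D$, which contradicts (\ref{rule}) for any nonempty island. \emph{Under the conditions (\ref{cond}), the only extremal island is the empty one.}

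For the Liouville black hole with $\lambda^2<0$, we have $a_-=\alpha/(1+s_A)$ and $a_+=\alpha/(1-\epsilon^2)$. Let $b\ge0$ and $t\ge t_+$, that is, $s_A\ge1$ and $\epsilon^{-1}\ge3+\sqrt{2/m}>4$. The three conditions hold for the following reasons.
\begin{itemize}
\item $L=s_A/\epsilon>4>2+8\epsilon$.
\item $a_-L^2\ge\alpha/(2\epsilon^2)>8\alpha>2k$.
\item We have $\theta\le\epsilon$ and $\epsilon^{-1}(\epsilon^{-1}-3)\ge2/m$, so
$2\epsilon^2\le m(1-3\epsilon)\le m(1-2\theta)(1-\epsilon^2)$.
\end{itemize}

In summary, \emph{for $\lambda^2<0$, $b\ge0$ and $t\ge t_+$, there is no nonempty extremal island in any unitary CFT, and Eq.~(\ref{formula}) gives exactly the growing entropy (\ref{hawking})}. The conclusion does not depend on the constant $\Omega_h$, and it needs no lower cutoff on the size of the islands.

The proof covers three further situations.

First, take any potential and any eternal solution that ends at $x^+x^-=1$, with $V<0$ for $-1<s\le s_A$. By (\ref{sign}), $a$ is positive and continuous, and $|s|a(s)$ increases as $s\to-1$. Hence $a_->0$. At fixed $b$ the conditions (\ref{cond}) hold for all sufficiently large $t$, so there is no late time island.

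Second, the cosmological horizon of de Sitter JT gravity has
\begin{equation*}
e^{2\rho}\propto(1+s)^{-2},\qquad \phi=\phi_0\frac{1-s}{1+s}+{\rm const},\qquad\phi_0>0 .
\end{equation*}
Here $a=4\phi_0/(1+s)^2+k/(1+s)>0$. Thus, in the Bunch--Davies state, there is no late time island between two radiation regions in opposite static patches. Difficulties with particular de Sitter islands were found in \cite{Sybesma,KVV,HKRT}.

Third, the two radiation regions may begin at different radii and times. A boost brings their boundary points to $(L,-\epsilon_1)$ and $(-\epsilon_2,L)$. With $\epsilon=\max(\epsilon_1,\epsilon_2)$, the flow (\ref{flow}) still points inwards and the allowed region is contained in $\mathcal D$. The conditions (\ref{cond}), with $s_A=\epsilon L$, again exclude all islands.

\subsection{Extremal islands at early times}

Some restriction on $t$ is necessary, as we now show. Let $\lambda^2<0$, $m<1/3$, $b\ge0$ and $0\le t\le t_-$. Consider a symmetric interval with right endpoint $(x^+,x^-)$ and left endpoint $(x^-,x^+)$, where $x^+>x^-$. By parity, it is extremal if it is stationary among symmetric intervals.

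Take $f_0(x)=(x+\epsilon)(L-x)$. Its flow is timelike in $\mathcal D$ and preserves the symmetry. By (\ref{ward}), the derivative of $S_{\rm gen}$ along it is $2Q_{f_0}$. With $w=x^++x^-$ and $\delta=L-\epsilon\ge0$,
\begin{equation}
Q_{f_0}=\frac{\alpha}{1+s}\big[(s_A+s)w-2\delta s\big]+k(\delta-w).
\end{equation}
Put $p=2-m$ and $q=1-m$. Then $Q_{f_0}$ vanishes on the curve
\begin{equation}\label{curve}
w(s)=\delta\,\frac{ps-m}{z(s)},\qquad z(s)=s_A-m+qs,\qquad
x^\pm=\frac{w\pm\sqrt{w^2+4s}}2 ,
\end{equation}
which is the same for every CFT. It reaches $A$ at $s=s_A$.

We check that this curve is spacelike and joins $A$ to the axis $x^+=x^-$. Define
\begin{equation*}
W=ps_A-m,\qquad z_0=z(-m/p).
\end{equation*}
Then $w'=\delta W/z^2$ and $W=pz_0+2qm$. Since $q/p\le1/2$ and $s_A\ge1$, we have $z_0\ge s_A(1-3m/2)$. Using $\delta<s_A/\epsilon$, $W<ps_A$ and $t\le t_-$, we obtain
\begin{equation}\label{early}
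\delta W\sqrt{\frac mp}<\frac{s_A^2\sqrt{2m}}{\epsilon}\le s_A^2(1-3m)\le z_0^2 .
\end{equation}
As $W\ge pz_0$, it follows that $\delta^2mp<z_0^2$.

At $s=-m/p$ we therefore have $w^2+4s=4m^2\delta^2/z_0^2-4m/p<0$. On the other hand, $w^2+4s>0$ for $s>0$. Let $s_1\in(-m/p,0]$ be the largest zero of $w^2+4s$. For $s_1<s<s_A$, differentiating $x^++x^-=w$ and $x^+x^-=-s$ gives
\begin{align}
-(x^+-x^-)^2\,\frac{dx^+}{ds}\frac{dx^-}{ds}&=1+ww'-sw'^2\nonumber\\
&=1+\frac{\delta^2W}{z^4}\left[pq\Big(s-\frac mp\Big)^2-\frac{mW}p\right]
\ge1-\frac{\delta^2W^2m}{p\,z_0^4}>0 ,
\end{align}
where the last step is (\ref{early}). So the curve is spacelike. It runs from the axis to $A$ with $x^+$ increasing and $x^-$ decreasing, and $s>-m/p>-1$ along it. It therefore lies in $\mathcal D$.

As $s\to s_1$ the island shrinks to a point, and the Araki--Lieb inequality gives
\begin{equation*}
S_0(C\setminus I)\le S_0(C)+S_0(I)\to-\infty .
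\end{equation*}
As $s\to s_A$ the two components of $C\setminus I$ shrink to points, and subadditivity gives $S_0(C\setminus I)\to-\infty$ again. The function $\Omega$ stays bounded, so $S_{\rm gen}$ has an interior maximum on the curve. At that point its derivative vanishes along the spacelike tangent. It also vanishes along the timelike flow of $f_0$, and hence in every direction.

In summary, \emph{a nonempty extremal island exists for $0\le t\le t_-$}. It is a maximum in a spatial direction, and we do not claim that it dominates. Together with the previous subsection, it locates the time at which the last extremal island disappears, within a window of width
\begin{equation}
t_+-t_-=\frac1\kappa\log\frac{2+3\sqrt{2m}}{1-3m}\;\longrightarrow\;\frac{\log2}{\kappa}\qquad(m\to0).
\end{equation}
In the semiclassical limit this time is $b+\frac1{2\kappa}\log\frac{1}{N\beta}+O(\kappa^{-1})$.

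\subsection{Islands at late times for a positive potential}

We now show that the island found in \cite{Tian} survives both the backreaction and the mutual information between the two components of $C\setminus I$.

We first bound the derivative of that mutual information, by an argument of the type used in \cite{CH}. For intervals $[y_1,y_2]$ and $[y_3,y_4]$ on a line, property (b) shows that the mutual information is a function $\mathcal M(\eta)\ge0$ of
\begin{equation}
\eta=\frac{y_2-y_1}{y_3-y_2}\cdot\frac{y_4-y_3}{y_4-y_1}.
\end{equation}
Increasing $y_2$ multiplies the first factor by some $c_1\ge1$, and increasing $y_4$ multiplies the second by some $c_2\ge1$. Any $\eta$, $c_1$ and $c_2$ can be realized by starting with $y_4$ close enough to $y_3$. Strong subadditivity for the two enlarged configurations gives
\begin{equation*}
\mathcal M(c_1c_2\eta)+\mathcal M(\eta)\ge\mathcal M(c_1\eta)+\mathcal M(c_2\eta).
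\end{equation*}
Thus $\mathcal M$ is convex in $\log\eta$. Clustering says that $\mathcal M\to0$ as $\eta\to0$, and so
\begin{equation}\label{cluster}
0\le\eta\,\mathcal M'(\eta)\le\mathcal M(e\eta)\to0\qquad(\eta\to0).
\end{equation}

Take a symmetric island with right endpoint $x^\pm=\pm re^{\pm(\kappa t+\tau)}$, and let $r_A=e^{\kappa b}$. The cross ratios in $x^+$ and $x^-$ coincide, and we have exactly
\begin{gather}
S_{\rm gen}=2\Phi(r,\tau)-\mathcal M(\eta)+2k\rho_A,\qquad
\eta=\frac{r_A^2+r^2-2rr_A\cosh\tau}{4rr_A\cosh(\kappa t+\tau)\cosh\kappa t},\\
\Phi=\Omega(r^2)+k\log\big(r_A^2+r^2-2rr_A\cosh\tau\big).
\end{gather}
The derivative $\partial_\tau\Phi$ has the sign of $-\tau$, while
\begin{equation}
\partial_r\Phi(r,0)=\frac{2h(r)}{r_A-r},\qquad h(r)=r(r_A-r)\,\Omega'(r^2)-k .
\end{equation}

Suppose that $h(r_1)>0$ for some $r_1\in(0,r_A)$. Since $h(0)=-k$, we can choose $r_0\in(0,r_1)$ with $h(r_0)<0$. For small $\tau_0$, the rectangle $[r_0,r_1]\times[-\tau_0,\tau_0]$ describes admissible islands. On it, $\partial_r\Phi$ has strictly opposite signs on the sides $r=r_0,r_1$, and $\partial_\tau\Phi$ has strictly opposite signs on the sides $\tau=\pm\tau_0$.

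As $t\to\infty$, $\eta\to0$ uniformly on the rectangle and the derivatives of $\log\eta$ stay bounded. By (\ref{cluster}), the gradient of $\mathcal M$ tends to zero uniformly. The derivatives of $S_{\rm gen}$ therefore have the same signs on the sides as those of $\Phi$ at all late times. By the Poincar\'e--Miranda theorem, both derivatives vanish at some point of the rectangle. By parity this point is an extremal island, and its entropy is at most $2\max\Phi+2k\rho_A$, independently of $t$.

If $V>0$ at the horizon, then $\Omega'(0)>0$ by (\ref{sign}). The condition $h(r_1)>0$ then holds for a small fixed $r_1$ once $b$ is large enough.

For the Liouville black hole with $\lambda^2>0$, the equation $h=0$ reads $(1+|m|)r^2-r_Ar+|m|=0$. The condition becomes $s_A>4|m|(1+|m|)$, which holds for all $b\ge0$ when $|m|\le1/5$. The smaller root is
\begin{equation}
r_*=\frac{r_A-\sqrt{r_A^2-4|m|(1+|m|)}}{2(1+|m|)}\simeq|m|\,e^{-\kappa b},
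\end{equation}
in agreement with \cite{Tian} at leading order. We may take the rectangle arbitrarily small around $(r_*,0)$. Since $\Phi(r,0)$ decreases on $(0,r_*)$,
\begin{equation}
\limsup_{t\to\infty}S_R\le2\Phi(r_*,0)+2k\rho_A<2\Omega_h+\frac N3\big(2\kappa b+\rho_A\big).
\end{equation}
The leading term $2\Omega_h\simeq4\phi_h$ is twice the black hole entropy.

In summary, \emph{for $b\ge0$ and $|m|\le1/5$, the island formula bounds the late time radiation entropy of the eternal Liouville black hole from above if and only if $\lambda^2>0$.}

\section{Conclusion and discussion}

The failure of the island formula found in \cite{LWW} is not caused by the approximations made there. For a negative potential, no choice of island, CFT or backreaction removes it. The two Liouville branches have the same classical metric, so no condition on the metric alone can guarantee an island. In particular, the sufficient condition on the blackening factor proposed in \cite{YuGe} must be supplemented by the requirement that the area grow outwards.

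It remains to ask whether the unbounded entropy (\ref{hawking}) is a paradox. The bound by twice the black hole entropy is usually justified by describing the eternal black hole as two entangled, noninteracting systems, each coupled to its own bath \cite{AMM}. In such a description no signal can pass from the left bath to the right one. We can test this with an exact solution.

Send a pulse in from the right, with $\mathcal T_-=0$ and with $\mathcal T_+\ge0$ nonzero and supported in a compact interval of positive $x^+$. Equations (\ref{Z}) are solved by
\begin{equation}
Z=\psi_1(x^+)-\psi_2(x^+)\,x^-,\qquad \psi_i''=\frac{2\pi}\alpha\,\mathcal T_+\psi_i ,
\end{equation}
where $\psi_1=1$ and $\psi_2=x^+$ before the pulse. The first equation in (\ref{Z}) holds because the Wronskian $\psi_1\psi_2'-\psi_1'\psi_2$ equals $1$. Now follow a light ray of constant $x^->0$. It comes from the left radiation region, since $Z\to\infty$ as $x^+\to-\infty$.

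For $\lambda^2>0$ we have $\alpha<0$. Along the ray, $Z$ is initially decreasing and is concave as long as it is positive. The ray therefore ends on the singularity $Z=0$.

For $\lambda^2<0$ we have $\alpha>0$. Then $\psi_1\ge1$ everywhere, and $\psi_1'$ is a positive constant after the pulse. For all sufficiently small $x^->0$, $Z$ stays positive along the ray and grows without bound as $x^+\to+\infty$. The ray reaches the right radiation region.

Thus a pulse of positive energy makes the Liouville black hole traversable precisely in the branch that has no late time island. For that branch the description by two noninteracting systems already fails semiclassically, and it cannot be used to demand a Page curve. This time advance is familiar from de Sitter space \cite{GaoWald,AalsmaShiu}, where it has recently been studied as anti-scrambling \cite{HarlowZhao,CuiKolchmeyer,CSTY}. The black hole of \cite{LWW} shares this behavior because its dilaton, like the area in a static patch, is largest at the horizon.

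Our results concern the rule (\ref{formula}) for eternal black holes. They do not exclude a finite quantum description in which the two sides interact, or a different rule such as the non-extremal islands of \cite{HKRT}. For $\lambda^2>0$ we have proved an upper bound on $S_R$, and have not shown that our island is the smallest of all extrema. It would be interesting to apply the inequality (\ref{rule}) to evaporating black holes.

\end{document}
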